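\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,microtype}
\usepackage[colorlinks=true,linkcolor=blue!40!black,citecolor=blue!40!black,urlcolor=blue!40!black]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Peeling sequences: a short proof by interleaving two blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{peeling sequence} records one way of emptying a finite planar point
set by deleting convex-hull vertices one at a time. Let $g(n)$ be the least
number of peeling sequences that $n$ points in general position can have.
Simon recently proved $g(n)=O(6.57^n)$ by tracking the directions from which
the blocks of a recursive three-block construction can be peeled. We give a
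short, self-contained proof of the stronger bound $g(n)\le6^{n-1}$, valid for
every $n\ge1$. We place two of the three blocks so that their points alternate
from left to right. After this change no directional information is needed,
and the bound follows by induction from the identity
$\frac46+\frac16+\frac16=1$.
\end{abstract}

\noindent\textbf{Keywords.} Peeling sequences; convex hull; recursive
constructions; interleaving.\\
\textbf{2020 Mathematics Subject Classification.} 52C35, 05A16.

\section{Introduction}
Let $S$ be a finite set in the plane in \emph{general position}, that is, with
no three points on a line. Delete a vertex of its convex hull, and repeat this
with the remaining points until none is left. The resulting ordering of $S$ is
called a \emph{peeling sequence}. We denote the number of these orderings by
$g(S)$, and study
\[
 g(n)=\min_{|S|=n}g(S),
\]
where $S$ ranges over planar sets in general position. This problem is due to
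Dumitrescu~\cite{Dum22}. It is a sequential relative of the decomposition into
convex layers~\cite{Chazelle85}, in which each step deletes all hull vertices.

As long as three or more points remain, there are at least three choices for
the next deletion, so $g(n)=\Omega(3^n)$. The first upper bound was
$2^{O(n\log\log n)}$~\cite{Dum22}. Dumitrescu and T\'oth~\cite{DT25} reached
$O(12.29^n)$ by placing flattened copies of smaller examples, called
\emph{blocks}, along three rays. The base was then lowered to $9.78$ by
Simon~\cite{Simon26}, and to $8+o(1)$ by Hisatsuga, Johnston and
Miyazaki~\cite{HJM26}. The best previous bound we know of is again due to
Simon~\cite[Theorem~1]{SimonDir}. It states that some recursively defined
family of $n$-point sets $S_n$ in general position satisfies
\begin{equation}\label{eq:simon}
 g(S_n)\le\beta^n\,48^{\,2^{\lceil\log_3n\rceil}-1}
 \quad\text{for all }n\ge1,
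 \qquad \beta=\frac{9+\sqrt{17}}2=6.561\ldots.
\end{equation}
Its proof follows five kinds of restricted deletion through the recursion. It
checks by cases which strings of restrictions a block can inherit, and then
applies a weighted Kraft--McMillan inequality to up to twelve classes of
sequences. For the related problem in which both an ordering and its reverse
must be peeling sequences, see Kyn\v cl and Soukup~\cite{KS26}.

Our argument takes the three-ray construction, its triangular hulls, and the
estimate for a union of two blocks from~\cite{DT25}. The counting is closest to
that of~\cite{HJM26}. From there we take the idea of proving an exponential
bound for all one-sided truncations at once, and of giving a larger weight to
the block which runs out first. Such weights are also used
in~\cite{SimonDir}. Everything we need is proved below.

The new ingredient is the relative position of the blocks. In the proofs of
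the four exponential bounds above, the blocks project to disjoint intervals of
the $x$-axis, so a vertical line sweeping the set uses them up one after
another. We instead let the two blocks on the right alternate, point by point.
Every truncation from the right then leaves these two blocks with the same
size, up to one point. This balance replaces the whole directional analysis,
and it also gives a better bound.

\begin{theorem}\label{thm:main}
One can recursively construct planar sets $S_n$ in general position, with
$|S_n|=n$, so that
\[
 g(n)\le g(S_n)\le6^{n-1}\qquad\text{for all }n\ge1.
\]
\end{theorem}

Since $6<\beta$ and the power of $48$ in \eqref{eq:simon} is at least $1$, our
family satisfies \eqref{eq:simon} for every $n\ge1$. Thus
Theorem~\ref{thm:main} contains \cite[Theorem~1]{SimonDir}, including its
consequences $\limsup g(S_n)^{1/n}\le\beta$ and $g(n)=O(6.57^n)$.

Section~\ref{sec:construction} lists the properties of the sets $S_n$, and
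Sections~\ref{sec:recursion} and~\ref{sec:weights} deduce
Theorem~\ref{thm:main} from them. Coordinates realizing these properties are
given in Appendix~\ref{sec:coordinates}.

\section{The recursive construction and its truncations}\label{sec:construction}
For $n\ge3$, put $m=\lfloor(n+1)/3\rfloor$ and $k=n-2m$. Then
\[
 n=2m+k,\qquad 1\le m,k<n,\qquad |k-m|\le1.
\]

\begin{lemma}\label{lem:geometry}
There are $n$-point sets $S_n$, $n\ge1$, each in general position and with no
two points on a vertical line, such that for $n\ge3$ the set $S_n$ consists of
three blocks
\[
 A=\{u_1,\ldots,u_m\},\qquad B=\{v_1,\ldots,v_m\},\qquad
 C=\{w_1,\ldots,w_k\}
\]
with the following properties.
\begin{enumerate}
\item[\textup{(i)}] The blocks $A,B,C$ are images of $S_m,S_m,S_k$ under
invertible affine maps, which send the $i$th point from the left to
$u_i,v_i,w_i$, respectively.
\item[\textup{(ii)}] For $1\le a,b\le m$ and $1\le c\le k$, the convex hull of
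\[
 T(a,b,c)=\{u_1,\ldots,u_a\}\cup\{v_1,\ldots,v_b\}\cup\{w_1,\ldots,w_c\}
\]
is the triangle $u_av_bw_c$.
\item[\textup{(iii)}] From left to right, the points of $S_n$ are
\[
 w_k,\ldots,w_1,\ u_1,v_1,\ u_2,v_2,\ \ldots,\ u_m,v_m.
\]
\end{enumerate}
\end{lemma}

Figure~\ref{fig:construction} shows the arrangement, and
Appendix~\ref{sec:coordinates} proves the lemma. We also use the notation
$T(a,b,c)$ when one of $a,b,c$ is zero, in which case that block contributes
no points.

For $1\le r\le n$, the \emph{truncation} $S_n[r]$ is the set of the $r$
leftmost points of $S_n$. By~(i), the nonempty parts of $T(a,b,c)$ are affine
copies of the corresponding truncations $S_m[a]$, $S_m[b]$, $S_k[c]$.
Invertible affine maps preserve hull vertices, so they do not change $g$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.15,every node/.style={font=\small}]
 \filldraw[fill=blue!6,draw=blue!55!black] (-3,0)--(3,1.5)--(2.4,-1.2)--cycle;
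 \draw[black!45] (0,0)--(4,2) (0,0)--(4,-2) (0,0)--(-3.8,0);
 \draw[black!45,dashed,->] (0,0)--(4.3,0) node[right,black] {$x$};
 \foreach \i in {1,2,3}{
  \draw[densely dotted] (\i,{0.5*\i})--(\i,0);
  \draw[densely dotted] ({\i+0.4},{-0.5*\i-0.2})--({\i+0.4},0);
  \fill (\i,{0.5*\i}) circle (1.6pt) node[above] {$u_{\i}$};
  \fill ({\i+0.4},{-0.5*\i-0.2}) circle (1.6pt) node[below] {$v_{\i}$};
  \fill (-\i,0) circle (1.6pt) node[below] {$w_{\i}$};
 }
 \node[right] at (4,2) {$A$};
 \node[right] at (4,-2) {$B$};
 \node[left] at (-3.8,0) {$C$};
\end{tikzpicture}
\caption{A schematic picture of $S_9$, with the blocks drawn completely flat.
The projections of $A$ and $B$ alternate. The shaded triangle is the convex
hull of $S_9[8]=T(3,2,3)$.}
\label{fig:construction}
\end{figure}

\section{The induction on truncations}\label{sec:recursion}
Theorem~\ref{thm:main} is the case $r=n$ of the next lemma.

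\begin{lemma}\label{lem:induction}
For all $1\le r\le n$ we have $g(S_n[r])\le2^{n-1}3^{r-1}$.
\end{lemma}

We use induction on $n$. The cases $n=1,2$ hold because one point has one
peeling sequence and two points have two. From now on let $n\ge3$, and assume
the lemma for $S_m$ and $S_k$. In Section~\ref{sec:weights} we deduce from this
assumption that
\begin{equation}\label{eq:weights}
 \boxed{\;
 g(T(a,b,c))\le\frac{2^n\,6^{a+b+c}}{36}
 \left(\frac1{2^m4^a}+\frac1{2^m4^b}+\frac1{2^k4^c}\right)\;}
\end{equation}
whenever $0\le a,b\le m$, $0\le c\le k$, and at most one of $a,b,c$ is zero.
Let us first see how this completes the induction.

Suppose that $r\le k$. By (iii), we can pass from $C$ to $S_n[r]$ by repeatedly
deleting the rightmost point, which is always a hull vertex. Hence
$g(S_n[r])\le g(C)=g(S_k)$. As $n\ge3k-2$, we obtain
\[
 g(S_n[r])\le6^{k-1}\le2^{3(k-1)}\le2^{n-1},
\]
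which is enough.

Suppose that $r>k$. By (iii), we have $S_n[r]=T(a,b,k)$, where $a+b+k=r$,
$a\ge1$ and $|a-b|\le1$. Put $t=2^{k-m}$. Using \eqref{eq:weights} and
$a+b\le2m$, we get
\begin{equation}\label{eq:balance}
 g(S_n[r])
 \le\frac{2^n3^r}{36}\Bigl(t\,2^{b-a}+t\,2^{a-b}+2^{a+b-2k}\Bigr)
 \le\frac{2^n3^r}{36}\left(\frac{5t}2+\frac1{t^2}\right).
\end{equation}
The possible values of $t$ are $\frac12,1,2$, for which the last bracket equals
$\frac{21}4,\frac72,\frac{21}4$. All three are less than $6$, so
$g(S_n[r])\le2^n3^r/6=2^{n-1}3^{r-1}$, as required.

\section{The weight estimate}\label{sec:weights}
It remains to prove \eqref{eq:weights}. Call its right-hand side $W(a,b,c)$,
and view it as a sum of three positive terms, belonging to $a$, $b$ and $c$ in
this order. We use induction on $a+b+c$.

First let $c=0$, so that $a,b\ge1$. A hull vertex of a set is also a hull
vertex of every subset containing it. Therefore a peeling sequence of
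$T(a,b,0)$ restricts to a peeling sequence of each of its two parts. It is
determined by these restrictions together with the choice of a part at each of
the $a+b$ steps (compare \cite[Lemma~2]{DT25}). By (i) and
Lemma~\ref{lem:induction} for $S_m$,
\[
 g(T(a,b,0))\le2^{a+b}\cdot2^{m-1}3^{a-1}\cdot2^{m-1}3^{b-1}
 =\frac{2^{n-k}\,6^{a+b}}{36}.
\]
This is the third term of $W(a,b,0)$. If $a=0$, the same argument with $S_m$
and $S_k$ gives the bound $2^{n-m}6^{b+c}/36$, which is the first term of
$W(0,b,c)$. If $b=0$, it gives the second term of $W(a,0,c)$.

Now let $a,b,c\ge1$. By (ii), the first point deleted is $u_a$, $v_b$ or $w_c$,
so
\begin{align*}
 g(T(a,b,c))&=g(T(a-1,b,c))+g(T(a,b-1,c))+g(T(a,b,c-1))\\
 &\le W(a-1,b,c)+W(a,b-1,c)+W(a,b,c-1).
\end{align*}
Here the induction applies because each of the three new triples has at most
one zero. A term of $W$ is multiplied by $\frac46$ when its own variable drops
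by one, and by $\frac16$ when either of the other two does. Since
\[
 \frac46+\frac16+\frac16=1,
\]
the last sum equals $W(a,b,c)$. We have established \eqref{eq:weights}, and
with it Lemma~\ref{lem:induction} and Theorem~\ref{thm:main}.\qed

\section{Concluding Remarks}
The alternation of $A$ and $B$ is used only once, to bound $2^{a-b}+2^{b-a}$
in \eqref{eq:balance}. If the blocks had separated projections, a truncation
could have $|a-b|=m$, and this factor would be exponentially large. The balance
is what allows the weights $(\frac46,\frac16,\frac16)$ in place of the weights
$(\frac12,\frac14,\frac14)$ of~\cite{HJM26}.

Our sets differ from those of~\cite{SimonDir}. We make no new claim about that
particular family, and the lower bound $5.22^n$ proved there for large powers
of three concerns that family only. For $g(n)$ itself, the known bases are now
$3$ from below and $6$ from above. To our knowledge, the question of Dumitrescu
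and T\'oth~\cite{DT25} whether $g(n)=\Omega((3+\delta)^n)$ for some $\delta>0$
is unanswered.

\appendix
\section{Proof of Lemma~\ref{lem:geometry}}\label{sec:coordinates}

\subsection{Coordinates}
Start with $S_1=\{(1,0)\}$ and $S_2=\{(1,0),(2,0)\}$. For $n\ge3$, translate
$S_m$ and $S_k$ into the half-plane $x>0$, and let $S_n=A\cup B\cup C$, where
\begin{align*}
 A&=\{(x,\ x+\varepsilon y):(x,y)\in S_m\},\\
 B&=\{(x+\varepsilon,\ -x+\varepsilon y):(x,y)\in S_m\},\\
 C&=\{(-x,\ \varepsilon y):(x,y)\in S_k\},
\end{align*}
and $\varepsilon>0$ is small, depending on $n$. The three maps are affine and
invertible. We label the points so that (i) holds.

\subsection{Verification of the properties}
Let $0<x_1<\cdots<x_m$ be the first coordinates in $S_m$. The points $u_i$ and
$v_i$ have first coordinates $x_i$ and $x_i+\varepsilon$, while those of
$w_1,\ldots,w_k$ are negative and strictly decreasing. So once $\varepsilon$ is
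less than every gap $x_{i+1}-x_i$, all first coordinates are distinct and (iii)
holds.

For the remaining claims, look first at $\varepsilon=0$. The blocks then lie on
the open rays from the origin with directions $(1,1)$, $(1,-1)$ and $(-1,0)$.
On each ray, the distance from the origin strictly increases with the index.
No two of these directions are parallel, and $(1,1)+(1,-1)+2(-1,0)=(0,0)$.
Hence any $u_a,v_b,w_c$ form a nondegenerate triangle with the origin in its
interior. Two facts follow.
\begin{itemize}
\item Every other point of $T(a,b,c)$ is interior to this triangle, because it
lies strictly between the origin and a vertex.
\item Three points which are not all in one block are not collinear. We have
just seen this for points from three different blocks. If two of the points
share a block, they span the line of its ray, which misses the other two open
rays.
\end{itemize}
These are finitely many open conditions on points which depend continuously on
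$\varepsilon$, so they persist for all sufficiently small $\varepsilon>0$. The
first fact gives (ii). The second gives general position, since by (i) and
induction no block contains three collinear points.\qed

\end{document}
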